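\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\nxi}{\nabla_\xi}
\newcommand{\bhor}[1]{B_{H_0}({#1})}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\haus}{\mathcal{H}^{N-1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[An overdetermined problem for the anisotropic capacity: a short proof]
{A short proof of Wulff symmetry in the overdetermined problem for the
anisotropic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchini, Ciraolo and Salani proved that a smooth convex domain is a Wulff
shape if the gradient of its anisotropic capacitary potential has constant
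norm on the boundary. We prove this theorem by comparing the energy of the
potential with that of two competitors: a dilation of the potential, and a
function of the distance from the domain. The geometric input is Minkowski's
first inequality. The proof uses no second derivatives of the potential, no
curvature and no decay estimates, and it applies to domains and norms of
class $C^1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\rn$, $N\ge3$, be a bounded domain. Its \emph{Newtonian
capacity} is, up to normalization, the least Dirichlet energy of a function
which equals $1$ on $\Om$ and vanishes at infinity. The minimizer $u$ is the
electrostatic potential of the conductor $\Om$, and $|Du|$ is the density of
charge on $\pa\Om$. Reichel \cite{Re} showed that this density is constant
only when $\Om$ is a ball. His result is the exterior counterpart of Serrin's
theorem \cite{Se}, and it was also obtained by moving planes. Proofs based on
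a maximum principle for a $P$-function, in the style of Weinberger \cite{We},
were given later by Garofalo and Sartori \cite{GS} and by Poggesi \cite{Po}.

In an anisotropic medium the gradient is measured by a general norm $H$. The
\emph{Finsler capacity} is then the least value of $\int H(Dv)^2\,dx$ among
the same functions, and the potential solves
\begin{equation}\label{pb}
\begin{cases}
\Delta_Hu=0&\qquad\text{in }\rn\setminus\overline\Om,\\
u=1&\qquad\text{on }\pa\Om,\\
u\to0&\qquad\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $\Delta_Hu=\diver(H(Du)\nxi H(Du))$ is the \emph{Finsler Laplacian}.
The overdetermined problem asks that, for some constant $C$,
\begin{equation}\label{over}
H(Du)=C\qquad\text{on }\pa\Om .
\end{equation}

Reflections are not available in this setting. Bianchini, Ciraolo and Salani
\cite{BCS} proved that a smooth convex domain on which
\eqref{pb}--\eqref{over} is solvable is a ball of the dual norm. They first
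establish $C^2$ regularity, absence of critical points, and decay estimates
for $u$, $Du$ and $D^2u$. They then combine an integral identity for the
second symmetric function of an anisotropic Hessian with Newton's inequality,
an Aleksandrov--Fenchel inequality and the anisotropic Aleksandrov theorem.
Bianchini and Ciraolo \cite{BC} extended this scheme to the anisotropic
$p$-Laplacian. Xia and Yin \cite{XY} removed the convexity assumption, for
sufficiently regular norms, by the $P$-function method. All these arguments
differentiate the equation or work with the Hessian of $u$, and they need
precise information at infinity. The purpose of this note is to show that the
theorem of \cite{BCS} follows from a first order comparison of energies.

\subsection{Main results}

Let $H_0(x)=\sup_{\xi\ne0}\langle x;\xi\rangle/H(\xi)$ be the dual norm of
$H$, and let $\bhor{r}=\{H_0<r\}$. The translates of these balls are called
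\emph{Wulff shapes}. By a \emph{solution} of \eqref{pb}--\eqref{over} we mean
a function $u\in C^1(\rn\setminus\Om)$ which satisfies the equation in the
sense of distributions and the other conditions pointwise.

\begin{thm}\label{main}
Let $N\ge3$ and let $\Om\subset\rn$ be a bounded convex domain of class
$C^1$. Let $H\in C^1(\rn\setminus\{O\})$ be a norm with $H^2$ strictly
convex. Then \eqref{pb}--\eqref{over} has a solution for some $C$ if and only
if, after a translation, $\Om=\bhor{r}$ for some $r>0$. In that case
$C=(N-2)/r$ and
\begin{equation}\label{explicit}
u(x)=\Big(\frac{H_0(x)}{r}\Big)^{2-N},\qquad x\in\rn\setminus\Om .
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{BCS}, where $\pa\Om$ and $H$ are of class
$C^{2,\alpha}$, $H^2$ is uniformly convex and the solution is classical.
(Under those hypotheses, bounded weak solutions of \eqref{pb} are also $C^1$
up to the boundary, by the standard theory \cite{Lie}.) Convexity of $\Om$ is
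essential to our argument, so we do not recover the extension in \cite{XY}.

Here is the proof in outline. Let $P_H(\Om)$ be the anisotropic perimeter and
put $r=N|\Om|/P_H(\Om)$. Because of \eqref{over}, $u$ minimizes an energy
with a linear boundary term, among functions with \emph{free} boundary values.
Comparison with a dilation of $u$ gives $C\ge(N-2)/r$. Comparison with
$(1+d/r)^{2-N}$, where $d$ is the $H_0$-distance from $\Om$, gives
$C\le(N-2)/r$, and the inequality is strict unless $\Om$ is a Wulff shape.

Both comparisons have precedents. The first is a one-sided form of the
Rellich--Pohozaev identity, which is used in \cite[Appendix A]{BCS} to compute
$C$. The second follows the method of parallel surfaces of P\'olya and
Szeg\H{o} \cite{PS}; see also \cite{CFG}. The closest earlier result is due to
van den Berg \cite{vdB}. From Steiner's formula and the Aleksandrov--Fenchel
inequalities he obtained, in a quantitative form, the bound
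$\frac{N-2}{N}P(\Om)^2/|\Om|$ for the Newtonian capacity of a convex body.
Our second comparison is the anisotropic version of that bound. Li and Xiong
\cite{LX} estimated the Finsler capacity by parallel surfaces, but their
equality case is deduced from the symmetry theorem of \cite{BC}. Inequalities
of Brunn--Minkowski type were applied to other overdetermined problems by
Fragal\`a \cite{Fr}. For the $N$-Laplacian, Ciraolo and Li \cite{CL} reduced
the exterior problem to equality in the isoperimetric inequality.

Our contribution is to observe that \eqref{over} forces equality in the
perimeter--volume bound for the capacity, and that this bound and its equality
case follow from one application of Minkowski's first inequality. We have not
found this route to Theorem \ref{main} in the literature.

Section \ref{sec_prel} contains the minimality of $u$ and a bound for the
volume of parallel sets. Theorem \ref{main} is proved in Section
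\ref{sec_proof}. Appendix \ref{app}, which is optional, proves the volume
bound under the hypotheses of \cite{BCS} without quoting Minkowski's
inequality.

\section{Preliminaries}\label{sec_prel}

\subsection{Notations}

From now on $\Om$ and $H$ are as in Theorem \ref{main}, and we translate so
that $O\in\Om$. We write $G=\rn\setminus\overline\Om$, which is connected, and
$\nu$ for the unit normal on $\pa\Om$ pointing into $G$. Boundary integrals
are taken with respect to $\haus$. We set
\[
P=P_H(\Om)=\int_{\pa\Om}H(\nu),\qquad r=\frac{N|\Om|}{P},\qquad
\En(\psi)=\int_GH(D\psi)^2\,dx,
\]
and we recall that $\int_{\pa\Om}\langle x;\nu\rangle=N|\Om|$. The support
function of a bounded convex set $K$ is
$h(K,\xi)=\sup_{y\in K}\langle y;\xi\rangle$. Thus $h(\bhor{t},\cdot)=tH$,
and $h(\Om,\nu(x))=\langle x;\nu(x)\rangle$ for $x\in\pa\Om$.

\subsection{Norms in $\rn$}

The function $V=H^2/2$ is strictly convex and of class $C^1(\rn)$. Its
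gradient is odd and $1$-homogeneous, and
$\langle\nxi V(\xi);\xi\rangle=H(\xi)^2$. The inequality
$V(\eta)\ge V(\xi)+\langle\nxi V(\xi);\eta-\xi\rangle$ therefore reads
\begin{equation}\label{young}
2\langle\nxi V(\xi);\eta\rangle\le H(\xi)^2+H(\eta)^2,
\qquad\text{with equality only if }\eta=\xi .
\end{equation}

Since $\{H\le1\}$ is strictly convex, $H_0$ is $C^1$ away from the origin, and
$DH_0(x)$ is the point of $\{H=1\}$ at which $\langle x;\cdot\rangle$ is
largest \cite[Corollary 1.7.3]{Sc}. Lagrange multipliers then give
\begin{equation}\label{dual}
H(DH_0(x))=1,\qquad \nxi V(DH_0(x))=\frac{x}{H_0(x)}\qquad(x\ne O).
\end{equation}

\subsection{Finsler capacity}

Call a function $\psi\ge0$ on $\overline G$ \emph{admissible} if it is
Lipschitz on bounded sets, tends to $0$ at infinity and has
$\En(\psi)<\infty$. No condition is imposed on $\pa\Om$. The next lemma is the
Dirichlet principle for the Neumann condition \eqref{over}.

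\begin{lem}\label{lem_min}
Let $u$ solve \eqref{pb}--\eqref{over}. Then $u$ is admissible, $C>0$, and
\begin{equation}\label{basic}
Du=-\frac{C\,\nu}{H(\nu)}\quad\text{on }\pa\Om,\qquad\qquad\En(u)=CP .
\end{equation}
Moreover, every admissible $\psi$ satisfies
\begin{equation}\label{min}
2C\int_{\pa\Om}\psi\,H(\nu)\le CP+\En(\psi),
\end{equation}
with equality only if $\psi=u$.
\end{lem}

\begin{proof}
The field $X=\nxi V(Du)$ is continuous on $\overline G$ and divergence free in
$G$. Hence, for Lipschitz functions $\zeta$ with bounded support in
$\overline G$,
\begin{equation}\label{green}
\int_G\langle X;D\zeta\rangle\,dx=-\int_{\pa\Om}\zeta\,\langle X;\nu\rangle .
\end{equation}
(For $\lambda>1$ the field $X(\lambda\,\cdot)$ is divergence free near
$\overline G$. Apply the divergence theorem to its mollifications and pass to
the limit.)

The choices $\zeta=(u-1)_+$ and $\zeta=\min\{u+\ep,0\}$, with $\ep>0$, give
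$\En(\zeta)=0$ and so $\zeta=0$. Thus $0\le u\le1$. Consequently
$Du=-|Du|\nu$ on $\pa\Om$, and \eqref{over} yields the first formula in
\eqref{basic}. In particular $-\langle X;\nu\rangle=CH(\nu)$.

Now let $\psi$ be either $u$ or an admissible function. Taking
$\zeta=(\psi-\ep)_+$ in \eqref{green}, we get
\[
\int_{\{\psi>\ep\}}\langle X;D\psi\rangle\,dx
=C\int_{\pa\Om}(\psi-\ep)_+H(\nu).
\]
We let $\ep\to0$, recalling that $D\psi=0$ a.e.\ on $\{\psi=0\}$. For
$\psi=u$, monotone convergence gives $\En(u)=CP$. So $u$ is admissible, and
$C>0$ because $u$ is not constant. For admissible $\psi$, dominated
convergence and \eqref{young} give
\[
2C\int_{\pa\Om}\psi\,H(\nu)=2\int_G\langle X;D\psi\rangle\,dx
\le\En(u)+\En(\psi).
\]
Equality forces $D\psi=Du$ a.e., and then $\psi=u$, since both functions
vanish at infinity.
\end{proof}

\subsection{Ingredients of convex geometry}

We need \emph{Minkowski's first inequality} \cite[Theorem 7.2.1]{Sc}, a
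classical consequence of the Brunn--Minkowski theorem: if $K,L\subset\rn$ are
bounded convex domains and $\nu_K$ is the outer unit normal of $K$, then
\begin{equation}\label{mink}
|K|^{N-1}\,|L|\le\Big(\frac1N\int_{\pa K}h(L,\nu_K)\Big)^N,
\end{equation}
with equality if and only if $K$ and $L$ are homothetic.

\begin{lem}\label{lem_vol}
For every $t>0$,
\begin{equation}\label{vol}
|\Om+\bhor{tr}|\le(1+t)^N|\Om| .
\end{equation}
If equality holds for some $t>0$, then $\Om$ is a translate of $\bhor{r}$.
\end{lem}

\begin{proof}
Let $L=\Om+\bhor{tr}$, so that $h(L,\cdot)=h(\Om,\cdot)+trH$. By the
definition of $r$,
\[
\frac1N\int_{\pa\Om}h(L,\nu)=|\Om|+\frac{trP}{N}=(1+t)|\Om| .
\]
Hence \eqref{vol} is \eqref{mink} with $K=\Om$. In case of equality,
$L=y+(1+t)\Om$ for some $y\in\rn$. Comparing support functions, we find
$rH=h(\Om+y/t,\cdot)$, that is, $\Om+y/t=\bhor{r}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

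Let $u$ solve \eqref{pb}--\eqref{over}. We apply \eqref{min} twice.

\medskip
\noindent\emph{First step: dilations.}
For $s>0$ let $u_s(x)=u((1+s)x)$. Since $\Om$ is convex and contains $O$, this
function is defined on $\overline G$ and is admissible. As $s\to0$, the shell
$\Sigma_s=(1+s)\Om\setminus\Om$ has volume $sN|\Om|+o(s)$, and
$H(Du)=C+o(1)$ uniformly on it. A change of variables and \eqref{basic} give
\begin{align*}
\En(u_s)&=(1+s)^{2-N}\Big(CP-\int_{\Sigma_s}H(Du)^2\,dx\Big)\\
&=CP-s\big((N-2)CP+NC^2|\Om|\big)+o(s).
\end{align*}
Again by \eqref{basic}, $u_s=1-sC\langle x;\nu\rangle/H(\nu)+o(s)$ uniformly
on $\pa\Om$. Therefore
\[
2C\int_{\pa\Om}u_s\,H(\nu)=2CP-2sNC^2|\Om|+o(s).
\]
We insert these expansions in \eqref{min}. The terms of order zero cancel, and
those of order $s$ give $(N-2)CP\le NC^2|\Om|$. Since $C>0$, this means that
\begin{equation}\label{lower}
C\ge\frac{N-2}{r}.
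\end{equation}

\medskip
\noindent\emph{Second step: parallel sets.}
Define
\[
d(x)=\inf_{y\in\Om}H_0(x-y),\qquad \phi=\Big(1+\frac dr\Big)^{2-N}.
\]
We have $\{d<t\}=\Om+\bhor{t}$ for $t>0$. Also $|d(x+z)-d(x)|\le H_0(z)$, so
that $H(Dd)\le1$ a.e. By the layer cake formula and Lemma \ref{lem_vol},
\begin{align}
\int_G\Big(1+\frac dr\Big)^{2-2N}dx
&=(2N-2)\int_0^\infty\frac{|\Om+\bhor{tr}|-|\Om|}{(1+t)^{2N-1}}\,dt\notag\\
&\le(2N-2)\,|\Om|\int_0^\infty\frac{(1+t)^N-1}{(1+t)^{2N-1}}\,dt
=\frac{N|\Om|}{N-2}=\frac{rP}{N-2}.\label{cake}
\end{align}
It follows that
\begin{equation}\label{upper}
\En(\phi)\le\frac{(N-2)^2}{r^2}\int_G\Big(1+\frac dr\Big)^{2-2N}dx
\le\frac{N-2}{r}\,P .
\end{equation}
In particular $\phi$ is admissible. Since $\phi=1$ on $\pa\Om$, inequality
\eqref{min} becomes $CP\le\En(\phi)$.

\medskip
\noindent\emph{Conclusion.}
Together with \eqref{lower} and \eqref{upper}, this gives
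\[
\frac{N-2}{r}\,P\le CP\le\En(\phi)\le\frac{N-2}{r}\,P .
\]
Hence $C=(N-2)/r$, and equality holds in \eqref{cake} and, for $\psi=\phi$, in
\eqref{min}. The former implies equality in \eqref{vol} for almost every $t$,
so that $\Om=\bhor{r}$ after a translation. The latter implies $u=\phi$. As
$d=H_0-r$ outside $\bhor{r}$, this is \eqref{explicit}.

Conversely, let $\Om=\bhor{r}$ with any $r>0$, and define $u$ by
\eqref{explicit}. Then $u=1$ on $\pa\Om$ and $u\to0$ at infinity. By
\eqref{dual},
\[
H(Du)=(N-2)r^{N-2}H_0^{1-N},\qquad \nxi V(Du)=-(N-2)r^{N-2}H_0^{-N}x .
\]
The first formula gives \eqref{over} with $C=(N-2)/r$. The field in the second
is divergence free because $\langle x;DH_0\rangle=H_0$, so $\Delta_Hu=0$.
\qed

\appendix

\section{A direct proof of Lemma \ref{lem_vol}}\label{app}

Suppose, as in \cite{BCS}, that $\pa\Om$ and $H$ are of class $C^{2,\alpha}$.
Then Lemma \ref{lem_vol}, including its equality case, can be obtained from a
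linear Neumann problem. The argument is Cabr\'e's ABP method, in the form used
for the Wulff inequality in \cite{CRS}.

Since $H(\nu)\in C^{1,\alpha}(\pa\Om)$ and $\int_{\pa\Om}rH(\nu)=N|\Om|$,
Schauder theory \cite{Na} provides $f\in C^{2,\alpha}(\overline\Om)$ with
\[
\Delta f=N\quad\text{in }\Om,\qquad \pa_\nu f=rH(\nu)\quad\text{on }\pa\Om .
\]
Fix $t>0$ and set
\[
v=\tfrac12|x|^2+tf,\qquad L=\Om+\bhor{tr},\qquad S=\{x\in\Om:\ D^2v(x)\ge0\}.
\]
Let $\xi\in L$. As $L$ is open, on $\pa\Om$ we have
\[
\langle\xi;\nu\rangle<h(L,\nu)=\langle x;\nu\rangle+trH(\nu)=\pa_\nu v .
\]
So $v-\langle\xi;\cdot\rangle$ attains its minimum over $\overline\Om$ at an
interior point. That point lies in $S$, and $Dv=\xi$ there. Thus
$L\subset Dv(S)$. The area formula and the arithmetic--geometric mean
inequality give
\[
|L|\le\int_S\det D^2v\,dx\le\int_S\Big(\frac{\Delta v}{N}\Big)^Ndx
=(1+t)^N|S|\le(1+t)^N|\Om| ,
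\]
which is \eqref{vol}.

If equality holds, then $D^2v=(1+t)\,Id$ almost everywhere in $\Om$, and hence
everywhere. So $Df=x-x_0$ for some $x_0$, and the Neumann condition becomes
$h(\Om-x_0,\nu)=rH(\nu)$. Every unit vector is an outer normal of $\Om$ at
some point, and therefore $\Om=x_0+\bhor{r}$.
\qed

\end{document}
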